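# Instability of Plane Couette Flow of a Maxwell Liquid with Several Relaxation Times

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Orr–Sommerfeld equation with linear profile is studied for Maxwell and Oldroyd-B liquids with several relaxation times. Explicit asymptotic formulas are found for eigenvalues in the right half-plane at high shear rates. They show that plane Couette flow of such a liquid can be linearly unstable. Two relaxation times suffice, and the slower mode may carry an arbitrarily small part of the viscosity.

## Introduction

We study the spectral problem
$$
\Delta\Big(\beta\Delta\varphi+\sum_{j=1}^n\frac{\varepsilon_jM_j\varphi}{1+W_jV}\Big)=RV\Delta\varphi,\tag{1}
$$
$$
\varphi(\pm1)=\varphi'(\pm1)=0,\tag{2}
$$
in which
$$
\Delta=\frac{d^2}{dy^2}-\alpha^2,\qquad V=\lambda+i\alpha y,\qquad M_j=\Delta+2i\alpha W_j\frac{d}{dy}-2\alpha^2W_j^2 .
$$
It describes disturbances proportional to $e^{i\alpha x+\lambda t}$, $\alpha>0$, of the Couette flow $U=(y,0)$ between rigid walls $y=\pm1$. The liquid obeys the equations
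$$
\begin{gathered}
R(\partial_tu+u\cdot\nabla u)+\nabla P=\beta\nabla^2u+\sum_j\frac{\varepsilon_j}{W_j}\operatorname{div}C_j,\qquad \operatorname{div}u=0,\\
\partial_tC_j+u\cdot\nabla C_j-(\nabla u)C_j-C_j(\nabla u)^T=\frac{\mathrm{Id}-C_j}{W_j}.
\end{gathered}\tag{3}
$$
Here $R$ is the Reynolds number and $W_j>0$ are the Weissenberg numbers of the relaxation modes. The viscosities $\varepsilon_j>0$ of the modes are normalized by $\sum\varepsilon_j=1$, and $\beta\ge0$ is the viscosity of the solvent. System (3) is the multimode upper convected Maxwell model if $\beta=0$, and the multimode Oldroyd-B model if $\beta>0$. An eigenvalue with $\operatorname{Re}\lambda>0$ means instability.

For a Newtonian fluid, Romanov [1] showed that no such eigenvalue exists at any Reynolds number. Whether the same is true of viscoelastic liquids has been investigated since the work of Gorodtsov and Leonov [2], mostly for $n=1$. They solved the problem with $R=\beta=0$ explicitly, and Renardy [3] proved stability in that case. The spectrum for $R=0$, $\beta>0$ was described by Wilson, Renardy and Renardy [4]. With inertia, stability has been proved for small parameters (see Binns and Wynn [5]). Beyond that range the evidence is numerical [6, 7], and it did not confirm an instability suggested in [2]. The survey [8] concludes that plane Couette flow of an Oldroyd-B liquid is stable for all values of the parameters. The instabilities reported for this flow involve some further ingredient, such as shear thinning [9], a deformable wall [10], or diffusion of the stress [11].

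Real polymeric liquids have many relaxation times, so one asks whether Romanov's theorem holds for system (3) with an arbitrary relaxation spectrum. We know of no earlier proof and no earlier counterexample, analytical or numerical. In this paper the question is answered in the negative. The special case $n=1$ is not decided here.

To describe the result, put
$$
W=\Big(\sum_j\frac{\varepsilon_j}{W_j}\Big)^{-1},\quad \tau_j=\frac{W_j}{W},\quad X^2=\frac RW,\quad A^2=2\sum_j\varepsilon_j\tau_j,\quad \chi=\sum_j\frac{\varepsilon_j}{\tau_j^2}.
$$
We have $\sum\varepsilon_j=\sum\varepsilon_j/\tau_j=1$, so $A^2\ge2$ by the Cauchy inequality. The numbers $\varepsilon_j,\tau_j,\beta,X$ depend on the liquid and the width of the channel, but not on the shear rate, which is measured by $W$. For $X>A$ set
$$
K=\sqrt{X^2-A^2+1},\qquad L=\ln\frac{X+A}{X-A},\qquad D=\chi\int_0^K\frac{w^2+1}{w^2+A^2-1}\,dw .
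$$
Our aim is to prove that the flow is unstable at all sufficiently high shear rates, for zero or small $\beta$, whenever
$$
X>A\qquad\text{and}\qquad L\sinh D<\pi .\tag{4}
$$

The approach is taken from the work of Dyachenko and Shkalikov [12] on the Newtonian problem. They use the classical form of that problem as a second order equation with integral conditions. They then obtain the eigenvalues from the asymptotics of the integrals, in which the contribution of an interior point competes with that of a wall. For long waves, (1), (2) also reduces to a second order equation with an integral condition, namely to the model problem
$$
\mathcal L\eta:=h^2\big(G(z)\eta'\big)'+2ih\eta'-(A^2+h^2z^2)\eta=\mathrm{const},\tag{5}
$$
$$
\eta(\pm X)=0,\qquad \int_{-X}^X\eta\,ds=0.\tag{6}
$$
Here $h>0$ is a small parameter, $\nu=W\lambda$ is the spectral parameter, and
$$
z=\nu+\frac{is}{h},\qquad G(z)=\sum_j\frac{\varepsilon_jz}{1+\tau_jz}.
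$$
The integral in (6) receives contributions from the interior points $s=\pm A$, both directly and through waves reflected by the walls. We show that these can cancel for $\operatorname{Re}\nu>0$.

The paper is arranged as follows.

Section 1 treats the model problem. Lemmas 1 and 2 bound the inverse of $\mathcal L$. Lemma 3 describes two oscillatory integrals, which replace the Airy functions of the Newtonian theory. Theorem 1 gives the asymptotics of the characteristic function.

In Section 2 we derive equation (1) and bring it to a form in which it is a regular perturbation of (5).

In Section 3 we return to problem (1), (2). Formulas for its eigenvalues in the right half-plane are given in Theorem 2.

In Section 4 we deduce the instability (Theorem 3) and exhibit liquids satisfying (4) (Theorem 4).

## 1. Characteristic function of the model problem

In this section $\varepsilon_j$, $\tau_j$ and $X>A$ are fixed. The parameter $\nu$ ranges over a compact subset of the half-plane $\operatorname{Re}\nu>0$, symmetric about the real axis. All estimates are uniform on this set, and $C$ denotes constants independent of $h$. We write
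$$
c(p)=\sqrt{p^2+2p+A^2}\ge1,\qquad p\in\mathbb R .
$$
From the representation
$$
G(z)=1-\sum_j\frac{\varepsilon_j/\tau_j}{1+\tau_jz}
$$
we obtain
$$
|G|\le1,\qquad \operatorname{Re}G\ge G(\operatorname{Re}\nu)>0,\qquad \operatorname{Im}G\cdot\operatorname{Im}z\ge0,\qquad \partial_sG=O(h^{-1}),\tag{7}
$$
$$
G=1+\frac{ih\chi}{s}+O(h^2),\qquad \partial_sG=O(h)\qquad\text{for } s\ge\tfrac12 .\tag{8}
$$

Near $s=0$, in the variable $t=s/h$, the operator $\mathcal L$ is close to
$$
\mathcal L_0f=\big(G(\nu+it)f'\big)'+2if'-A^2f .
$$

**Lemma 1.** *The operator $\mathcal L_0:H^2(\mathbb R)\to L^2(\mathbb R)$ is invertible, and its inverse is bounded uniformly in $\nu$.*

**Proof.** The operator $\partial_t^2+2i\partial_t-A^2$ has symbol $-c(p)^2$ and is invertible. It differs from $G^{-1}\mathcal L_0$ by a first order operator whose coefficients tend to zero at infinity. Hence $\mathcal L_0$ is a Fredholm operator of index zero. It depends continuously on $\nu$, so it is enough to show that its kernel is trivial.

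Put $m(a)=\sum_j\varepsilon_j\tau_j^{-2}e^{-a/\tau_j}$. Then
$$
G(z)=1-\int_0^\infty m(a)e^{-az}\,da,\qquad \int_0^\infty m(a)(p+a)^2\,da=c(p)^2 .
$$
If $\mathcal L_0f=0$, the Fourier transform of $f$ satisfies $\hat f(p)=p\,g(p)$, where
$$
g(p)=\frac1{c(p)^2}\int_0^\infty m(a)e^{-a\nu}(p+a)\hat f(p+a)\,da .
$$
Since $m$ and $p\hat f$ are square integrable, $g$ is continuous and vanishes at infinity. Moreover,
$$
|g(p)|\int_0^\infty m(a)(p+a)^2\,da\le\int_0^\infty m(a)(p+a)^2e^{-a\operatorname{Re}\nu}|g(p+a)|\,da .
$$
At a point where $|g|$ is largest, this forces $g=0$. ∎

Below, $\|\cdot\|$ is the norm of $L^2(-X,X)$, and $\|\eta\|_h=\|\eta\|+\|h\eta'\|$.

**Lemma 2.** *For small $h$ and any $f\in L^2(-X,X)$, the problem $\mathcal L\eta=f$, $\eta(\pm X)=0$ has a unique solution, and $\|\eta\|\le Ch^{-1}\|f\|$.*

**Proof.** By the Fredholm alternative it suffices to prove the estimate. Multiplying the equation by $\bar\eta$, integrating, and taking the real part, we get from (7)
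$$
\|h\eta'\|\le C(\|\eta\|+\|f\|).\tag{9}
$$

In the variable $t$ we have $\mathcal L=\mathcal L_0-h^2z^2$, and $|hz|\le|s|+Ch$. By Lemma 1 there is therefore a small $\delta>0$ such that $\|w\|_h\le C\|\mathcal Lw\|$ for all small $h$ and all $w\in H^2$ supported in $(-2\delta,2\delta)$. Let $\zeta$ be a smooth function with such support, equal to 1 on $[-\delta,\delta]$. By (7),
$$
\|\mathcal L(\zeta\eta)-\zeta f\|\le Ch\|\eta\|_h .
$$
Together with (9) this gives
$$
\|\zeta\eta\|_h\le C(\|f\|+h\|\eta\|).\tag{10}
$$

Now take a smooth odd function $\omega$, nonnegative for $s>0$, with $\omega=0$ on $[0,\delta/2]$ and $\omega=1$ for $s\ge\delta$. Integration by parts gives
$$
-\operatorname{Im}\int f\omega\bar\eta\,ds=\int\omega\operatorname{Im}G\,|h\eta'|^2ds+2h\operatorname{Re}\nu\int\omega\,(s+h\operatorname{Im}\nu)|\eta|^2ds+O\big(h\|\zeta\eta\|_h^2\big).
$$
The last term collects the integrals containing $\omega'$. For small $h$ we have $\omega\operatorname{Im}z\ge0$, so both integrands on the right are nonnegative. The second one controls $\eta$ on $|s|\ge\delta$, and hence
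$$
\|\eta\|^2\le C\big(h^{-1}\|f\|\,\|\eta\|+\|\zeta\eta\|_h^2\big).
$$
Inserting (10) and taking $h$ small, we obtain the estimate. ∎

We next construct approximate solutions for $s>0$. The equation $c(p)=X$ has the roots $p_\pm=-1\pm K$. Since $K>1$, we have $p_-<0<p_+$. Put
$$
\Phi(p)=\int_0^pc(w)\,dw,\qquad E(s,p)=e^{i(ps-\Phi(p))/h},
$$
$$
b(p)=\Big(\frac{A}{c(p)}\Big)^{1/2}\exp\int_0^p\Big(\nu+\frac{\chi w^2}{2c(w)^2}\Big)dw .
$$
Let $B$ be the product of $b$ and a fixed smooth function with compact support, equal to 1 in a neighbourhood of $[p_-,p_+]$. Note that $c(0)=A$ and $B(0)=1$. Define
$$
u_0(s)=\frac1h\int_{-\infty}^{\infty}E(s,p)B(p)\,dp,\qquad u_1(s)=\frac1h\int_{-\infty}^{0}E(s,p)B(p)\,dp,
$$
and
$$
\Gamma=D+2K\nu,\qquad \theta=\frac\pi2+\frac1h\int_{p_-}^{p_+}\big(X-c(p)\big)\,dp .\tag{11}
$$
The last integral is positive.

**Lemma 3.** *As $h\to0$, the functions $u_0,u_1$ have the following properties.*

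$1^\circ$. *Uniformly on $[\frac12,X]$, we have $\mathcal Lu_0=O(h)$ and $\mathcal Lu_1=-i(s+A)+O(h)$.*

$2^\circ$. *On $[\frac12,\frac34]$ the functions $u_0$ and $u_1+i/(s-A)$ are $O(h)$. They remain $O(h)$ after $h\partial_s$ is applied once or twice.*

$3^\circ$. *We have $|u_0(X)|\ge C^{-1}h^{-1/2}$ and*
$$
\frac{u_1(X)}{u_0(X)}=-\frac1{e^{\Gamma+i\theta}-1}+O(h^{1/2}).
$$

$4^\circ$. *With $s_0=\frac34$,*
$$
\int_{s_0}^Xu_0\,ds\to2\pi,\qquad \int_{s_0}^Xu_1\,ds\to\pi+i\ln\frac{A-s_0}{X-A}.
$$

**Proof.** Let $u$ be either of the two functions, and let $J$ be its interval of integration. All integrations by parts below use the identity
$$
(s-c(p))E=-ih\,\partial_pE .\tag{12}
$$

To prove $1^\circ$, observe that by (8), for bounded $p$,
$$
\mathcal LE=\big(s^2-c(p)^2-ih\,d(s,p)+O(h^2)\big)E,\qquad d(s,p)=2\nu s+\frac{\chi p^2}{s}.
$$
Therefore
$$
\mathcal Lu=-i\big[(s+c)BE\big]_{\partial J}+i\int_JaE\,dp+O(h),\qquad a=\partial_p\big((s+c)B\big)-dB .
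$$
The boundary term is zero for $u_0$ and equals $-i(s+A)$ for $u_1$. In a neighbourhood of $[p_-,p_+]$ the definition of $b$ gives
$$
a(c(p),p)=2cb'+c'b-\Big(2\nu c+\frac{\chi p^2}{c}\Big)b=0 .
$$
Outside $[p_-,p_+]$ we have $c(p)>X\ge s$. Thus $a/(s-c)$ is smooth, and one more integration by parts shows that $\int_JaE\,dp=O(h)$.

For $2^\circ$, note that $c(p)-s\ge\frac14$ when $s\le\frac34$, and that $h\partial_s$ multiplies the integrand by $ip$. We integrate by parts twice. The only term which is not $O(h)$ is the first boundary term of $u_1$ itself, and it equals $-i/(s-A)$.

We turn to $3^\circ$. The phase $pX-\Phi(p)$ has the two critical points $p_\pm$, where its second derivative equals $\mp K/X$. Only $p_-$ lies in $(-\infty,0)$. Put
$$
T_\pm=\Big(\frac{2\pi X}{Kh}\Big)^{1/2}b(p_\pm)\,E(X,p_\pm)\,e^{\mp i\pi/4}.
$$
The method of stationary phase gives
$$
u_0(X)=T_++T_-+O(1),\qquad u_1(X)=T_-+O(1).
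$$
Substituting $p=w-1$ and discarding the odd part of the integrand, we find
$$
\int_{p_-}^{p_+}\Big(\nu+\frac{\chi p^2}{2c(p)^2}\Big)dp=2K\nu+\frac\chi2\int_{-K}^K\frac{(w-1)^2}{w^2+A^2-1}\,dw=\Gamma .
$$
Since $c(p_+)=c(p_-)$, it follows that $T_-/T_+=-e^{-\Gamma-i\theta}$. The modulus of this ratio is at most $e^{-D}<1$, and $3^\circ$ follows.

It remains to prove $4^\circ$. Integration in $s$ gives
$$
\int_{s_0}^Xu\,ds=\int_J\frac{E(X,p)-E(s_0,p)}{ip}\,B(p)\,dp .
$$
We split this integral by a smooth partition of unity. The part supported away from $p=0$ is $O(h^{1/2})$, by stationary phase.

In the part supported near $p=0$, treat the terms with $s=X$ and $s=s_0$ separately, after deleting an interval $|p|<\sigma$. In each term use the new variable
$$
w=\frac{ps-\Phi(p)}{s-A}=p+O(p^2).
$$
The integrand becomes $e^{iw(s-A)/h}f_s(w)/(iw)$, where $f_s$ is smooth, has compact support, and satisfies $f_s(0)=1$. Since $w/p\to1$, the difference between the deleted intervals disappears as $\sigma\to0$. By the Riemann–Lebesgue lemma, replacing $f_s$ by the indicator function of $[-1,1]$ changes the result by $o(1)$. We are left with
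$$
\int_{J\cap[-1,1]}\frac{e^{iw(X-A)/h}-e^{-iw(A-s_0)/h}}{iw}\,dw .
$$
The stated limits follow from the classical formulas
$$
\int_0^\infty\frac{\sin aw}{w}\,dw=\frac\pi2,\qquad \int_0^\infty\frac{\cos aw-\cos a'w}{w}\,dw=\ln\frac{a'}a\qquad(a,a'>0).\quad\blacksquare
$$

Let $\eta$ be the solution of $\mathcal L\eta=1$, $\eta(\pm X)=0$. By Lemma 2, the eigenvalues of the model problem in the compact set under consideration are the zeros of the holomorphic function
$$
I(\nu,h)=\int_{-X}^X\eta\,ds .
$$

**Theorem 1.** *Let $\Gamma$ and $\theta$ be given by (11). As $h\to0$, uniformly on compact subsets of $\operatorname{Re}\nu>0$,*
$$
I(\nu,h)=\frac1A\Big(\frac{\pi\sin\theta}{\cosh\Gamma-\cos\theta}-L\Big)+o(1).\tag{13}
$$

**Proof.** On $[\frac12,X]$ consider the function
$$
\eta_+=\frac i{2A}(u_1+qu_0)-\frac1{2A(s+A)},
$$
where $q$ is chosen so that $\eta_+(X)=0$. By property $3^\circ$,
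$$
q=q_++O(h^{1/2}),\qquad q_\pm:=\frac1{e^{\Gamma\pm i\theta}-1}.
$$
In particular, $q$ is bounded.

For a smooth function $w$ independent of $h$, (7) gives $\mathcal Lw=(s^2-A^2)w+O(h)$. Hence, by property $1^\circ$,
$$
\mathcal L\eta_+=\frac{s+A}{2A}-\frac{s-A}{2A}+O(h)=1+O(h).
$$
By property $2^\circ$, the difference $\eta_+-(s^2-A^2)^{-1}$ is $O(h)$ on $[\frac12,\frac34]$, and it remains so after $h\partial_s$ is applied once or twice. We may thus join the two functions by a fixed cutoff. This gives a function $\tilde\eta$ on $[0,X]$ which equals $(s^2-A^2)^{-1}$ for $s\le\frac12$ and $\eta_+$ for $s\ge\frac34$.

The substitution $f(s)\mapsto\overline{f(-s)}$ transforms $\mathcal L$ into the same operator with $\bar\nu$ in place of $\nu$. We therefore extend $\tilde\eta$ to $s<0$ by $\tilde\eta(s;\nu)=\overline{\tilde\eta(-s;\bar\nu)}$. The result is smooth, and
$$
\tilde\eta(\pm X)=0,\qquad \mathcal L\tilde\eta=1+O(h)\quad\text{uniformly on }[-X,X].
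$$

Property $4^\circ$ gives
$$
\begin{aligned}
2A\int_0^X\tilde\eta\,ds&=\ln\frac{A-s_0}{A+s_0}+i\Big(\pi+i\ln\frac{A-s_0}{X-A}+2\pi q_+\Big)-\ln\frac{X+A}{s_0+A}+o(1)\\
&=-L+i\pi(1+2q_+)+o(1).
\end{aligned}
$$
By symmetry, the corresponding integral over $[-X,0]$ is $-L-i\pi(1+2q_-)+o(1)$. Since
$$
q_+-q_-=\frac{-i\sin\theta}{\cosh\Gamma-\cos\theta},
$$
the integral of $\tilde\eta$ over $[-X,X]$ has the asymptotics (13).

It remains to show that the integral of $\xi=\eta-\tilde\eta$ tends to zero. We have $\mathcal L\xi=O(h)$ and $\xi(\pm X)=0$, so Lemma 2 gives $\|\xi\|\le C$. Let $\kappa$ be a smooth function, independent of $h$, which vanishes near the four points $\pm A,\pm X$. Put $w=\kappa/(s^2-A^2)$. The transposed operator $\mathcal L^t$ differs from $\mathcal L$ only in the sign of the term $2ih\partial_s$, so $\mathcal L^tw=\kappa+O(h)$. Consequently
$$
\int\kappa\xi\,ds=\int w\,\mathcal L\xi\,ds+O(h)=O(h).
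$$
Thus $\limsup_{h\to0}\big|\int\xi\,ds\big|\le C\|1-\kappa\|$, where $C$ does not depend on $\kappa$. The norm $\|1-\kappa\|$ can be made arbitrarily small. ∎

## 2. Reduction of the Orr–Sommerfeld equation

For completeness we first derive (1) from (3); for $n=1$ the equation is well known [2, 4, 6]. We use the convention $(\nabla u)_{ab}=\partial_bu_a$. In Couette flow,
$$
N:=\nabla U=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad C_j=C_j^0=\begin{pmatrix}1+2W_j^2&W_j\\W_j&1\end{pmatrix}.
$$
Let $u=(i\varphi'/\alpha,\varphi)$ and $W_j\sigma_j$ be the amplitudes of the disturbances of the velocity and of $C_j$. The linearized constitutive equation is
$$
(1+W_jV)\sigma_j-W_j(N\sigma_j+\sigma_jN^T)=(\nabla u)C_j^0+C_j^0(\nabla u)^T .
$$
For $\operatorname{Re}\lambda>0$ this triangular system determines $\sigma_j$ uniquely.

When we take its divergence, the term containing $V'$ cancels the divergence of $W_j\sigma_jN^T$. Since $C_j^0:\nabla\nabla=M_j$, the vector $F_j=\operatorname{div}\sigma_j$ satisfies
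$$
(1+W_jV)F_j-W_jNF_j=M_ju .
$$
Its second component is therefore $M_j\varphi/(1+W_jV)$. Taking the divergence once more gives $\operatorname{div}F_j=0$.

The curl of a solenoidal field with second component $f$ is $-i\alpha^{-1}\Delta f$. Hence the curl of the linearized momentum equation is exactly (1). Conversely, every nontrivial solution of (1), (2) with $\operatorname{Re}\lambda>0$ determines $u$, $\sigma_j$ and the pressure. It thus gives a smooth, exponentially growing solution of the linearized system.

Since $V\ne0$ for $\operatorname{Re}\lambda>0$, we may put $\varphi=V\rho$. Conditions (2) keep their form. Direct differentiation gives
$$
\frac{M_j(V\rho)}{1+W_jV}=\frac{V\Delta\rho}{1+W_jV}+2i\alpha\rho'-2\alpha^2W_j\rho ,
$$
$$
\Delta(V\rho)=V\Delta\rho+2i\alpha\rho',\qquad V\Delta(V\rho)=(V^2\rho')'-\alpha^2V^2\rho .
$$
Now introduce
$$
s=Xy,\qquad h=\frac X{\alpha W},\qquad \nu=W\lambda,\qquad k=\frac\alpha X=\frac1{hW}.
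$$
Then $WV=z$. With $\Delta_k=\partial_s^2-k^2$ and primes now denoting $\partial_s$, problem (1), (2) becomes
$$
\Delta_k\Big[h^2\big(G(z)+\beta z\big)\Delta_k\rho+2ih(1+\beta)\rho'-A^2\rho\Big]=h^2\big[(z^2\rho')'-k^2z^2\rho\big],\tag{14}
$$
$$
\rho(\pm X)=\rho'(\pm X)=0.\tag{15}
$$

For $k=\beta=0$, equation (14) reads $(\mathcal L\rho')'=0$. In this case (14), (15) is the model problem (5), (6) for $\eta=\rho'$. The leading coefficient $h^2(G+\beta z)$ does not vanish, by (7). Thus, for fixed $h$, both $k$ and $\beta$ enter (14) as regular parameters.

## 3. Eigenvalues in the right half-plane

Let $X>A$, and fix a real number $\theta_0$. Let $h_l\to0$ be the values of $h$ for which the phase (11) equals $\theta_0+2\pi l$, where $l$ is a large integer. Put
$$
Z=\cos\theta_0+\frac\pi L\sin\theta_0 .
$$
Along this sequence the principal term of (13) is
$$
I_0(\nu)=\frac LA\cdot\frac{Z-\cosh(D+2K\nu)}{\cosh(D+2K\nu)-\cos\theta_0}.
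$$
This function is holomorphic for $\operatorname{Re}\nu>0$. If $|Z|\le\cosh D$, it has no zeros there. If $|Z|>\cosh D$, its zeros there are simple and are given by
$$
\nu_m=\frac{\operatorname{arcosh}|Z|-D+i\pi m}{2K}.\tag{16}
$$
Here $m$ runs over the even integers if $Z>0$ and over the odd integers if $Z<0$.

**Theorem 2.** *Let $\Omega$ be a bounded open set whose closure lies in the half-plane $\operatorname{Re}\nu>0$, and suppose that $I_0\neq0$ on $\partial\Omega$. Surround the zeros $\nu_m\in\Omega$ by disjoint closed discs centred at these points and contained in $\Omega$.*

*Then for every sufficiently large $l$ there are $W^*,\beta^*>0$ with the following property. If*
$$
W\ge W^*,\qquad 0\le\beta\le\beta^*,\qquad R=X^2W,\qquad \alpha=\frac{X}{h_lW},
$$
*then for each disc, problem (1), (2) has exactly one eigenvalue $\lambda$ with $W\lambda$ in that disc. It has no other eigenvalues with $W\lambda\in\Omega$. If one of the discs is centred at $\nu_0$, the corresponding eigenvalue is real.*

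**Proof.** Remove the interiors of the discs from $\overline\Omega$, and let $\mu>0$ be the minimum of $|I_0|$ on the remaining compact set. Let $l$ be so large that Lemma 2 applies in a neighbourhood of $\overline\Omega$ and, by Theorem 1,
$$
|I(\nu,h_l)-I_0(\nu)|<\mu/2\quad\text{on }\overline\Omega .
$$
Fix $h=h_l$, and consider equation (14) with the auxiliary conditions
$$
\rho'(\pm X)=0,\qquad \rho(X)+\rho(-X)=0,\qquad (\mathcal L\rho')(0)=1.\tag{17}
$$

For $k=\beta=0$ this problem has a unique solution, by Lemma 2. This solution satisfies $\mathcal L\rho'\equiv1$ and $2\rho(X)=I(\nu,h)$.

A fundamental system of (14) with fixed Cauchy data is holomorphic in $\nu$ and jointly continuous in $(\nu,k,\beta)$. So is the determinant of conditions (17) on this system. Hence (14), (17) remains uniquely solvable for small $k$ and $\beta$, for all $\nu$ in a neighbourhood of $\overline\Omega$. The function $I_{k,\beta}(\nu)=2\rho(X)$ is holomorphic there, and it tends to $I(\nu,h)$ uniformly on $\overline\Omega$ as $k,\beta\to0$.

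The zeros of $I_{k,\beta}$ are exactly the eigenvalues of (14), (15). Indeed, at a zero the solution of (14), (17) is nontrivial and satisfies (15). Conversely, an eigenfunction satisfies the three homogeneous conditions in (17). By unique solvability it has $(\mathcal L\rho')(0)\ne0$, so it is a multiple of the solution of (14), (17).

Since $k=1/(hW)$, we can choose $W^*$ and $\beta^*$ so that $|I_{k,\beta}-I_0|<\mu$ on $\overline\Omega$. Then $I_{k,\beta}$ has no zeros in $\Omega$ outside the discs. By Rouché's theorem it has exactly one zero in each disc.

Finally, if $\varphi(y)$ is an eigenfunction of (1), (2) for $\lambda$, then $\overline{\varphi(-y)}$ is an eigenfunction for $\bar\lambda$. The disc centred at $\nu_0$ is symmetric about the real axis, so the single eigenvalue belonging to it is real. ∎

## 4. Instability of the Couette flow

**Theorem 3.** *Let $\varepsilon_j$, $\tau_j$ and $X$ satisfy (4), and put*
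$$
\nu_*=\frac{\operatorname{arsinh}(\pi/L)-D}{2K}>0 .
$$
*For every $\delta\in(0,\nu_*)$ there are $W^*,\beta^*,a>0$ with the following property. For all $W\ge W^*$ and $0\le\beta\le\beta^*$, problem (1), (2) with*
$$
W_j=\tau_jW,\qquad R=X^2W,\qquad \alpha=a/W
$$
*has a real eigenvalue $\lambda$ satisfying $|W\lambda-\nu_*|<\delta$.*

*In particular, for such a liquid in such a channel, plane Couette flow is linearly unstable at every sufficiently high shear rate.*

**Proof.** Take $\theta_0=\arctan(\pi/L)$. Then $Z=\sqrt{1+\pi^2/L^2}$, and $\operatorname{arcosh}Z=\operatorname{arsinh}(\pi/L)$. The second inequality in (4) is equivalent to $Z>\cosh D$, and formula (16) gives $\nu_0=\nu_*$. Apply Theorem 2 to a small disc $\Omega$ about $\nu_*$, fix an admissible $l$, and put $a=X/h_l$. ∎

In dimensional terms, the growth rate is close to $\nu_*$ divided by the mean relaxation time of the liquid.

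**Theorem 4.** *Condition (4) holds in each of the following cases.*

$1^\circ$. *The liquid has two modes, with $\varepsilon_1=\frac{10}{11}$, $\varepsilon_2=\frac1{11}$ and $W_2=10W_1$, and $R=4W$.*

$2^\circ$. *The number $n\ge2$, the viscosities $\varepsilon_1,\dots,\varepsilon_n$ and the ratios $W_1:\dots:W_{n-1}$ are prescribed arbitrarily, the ratio $W_n/W_1$ is sufficiently large, and $X^2=A^2+3$.*

*Thus a single slow mode, with an arbitrarily small share of the viscosity, makes plane Couette flow of any Maxwell liquid linearly unstable for suitable channel widths and all sufficiently high shear rates.*

**Proof.** In case $1^\circ$ we have
$$
\tau_1=\frac{101}{110},\qquad \tau_2=\frac{101}{11},\qquad A^2=\frac{404}{121},\qquad \chi=\frac{11011}{10201},\qquad X=2>A,\qquad K^2=\frac{201}{121}.
$$
The integral defining $D$ is elementary:
$$
D=\chi\Big(K-\frac{A^2-2}{\sqrt{A^2-1}}\arctan\frac K{\sqrt{A^2-1}}\Big).
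$$
Here
$$
\chi<1.08,\qquad K<1.29,\qquad \frac{A^2-2}{\sqrt{A^2-1}}>0.87,\qquad \frac{K}{\sqrt{A^2-1}}>0.84 .
$$
Since $\arctan0.84>0.69$, we get $D<0.75$ and $\sinh D<0.83$. Also $A<1.83$, so $L<\ln23<3.2$. Hence $L\sinh D<2.7<\pi$.

In case $2^\circ$ let $W_n/W_1\to\infty$. The numbers $\tau_1,\dots,\tau_{n-1}$ have finite positive limits, while $\tau_n\to\infty$. Hence $A\to\infty$ and $\chi$ stays bounded. Since $K=2$,
$$
L=\ln\frac{(X+A)^2}{3}=O(\ln A),\qquad D\le\frac{14\chi}{3(A^2-1)}=O(A^{-2}).
$$
Therefore $L\sinh D\to0$. The last assertion follows from Theorem 3. ∎

*Remark 1.* For one relaxation time we have $A^2=2$, $\chi=1$ and $D=K$. A numerical evaluation, not used above, shows that the least value of $L\sinh D$ over $X>A$ is then about $4.4$. So (4) fails, in agreement with the computations in [6, 7]. The poles of the principal term of (13) lie in this case on the line $\operatorname{Re}\nu=-\frac12$, which is the known damping rate of the high-frequency modes found in [2]. Theorem 2 concerns only one asymptotic regime and does not prove stability for $n=1$. Our proof also gives no numerical values of $W^*$ and $\beta^*$.

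*Remark 2.* The result has the following physical interpretation, on which the proofs do not depend. Elastic shear waves are trapped between each wall and the nearer of the turning points $s=\pm\sqrt{A^2-1}$. One round trip multiplies their amplitude by $e^{-D}$. The waves at the two walls have energies of opposite signs, and they interact through the pressure, that is, through the constant in (5). A slow mode increases the tension along the streamlines while adding almost no damping, so the interaction can outweigh the losses.

Resonance between waves of opposite energy is a classical source of instability; see Cairns [13] and, for Couette flow in shallow water, Satomura [14]. The inviscid equation with elastic tension was studied by Rallison and Hinch [15]. A resonance of elastic shear waves in a vortex was found by Roy, Garg, Reddy and Subramanian [16].
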